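\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\T}{\mathcal T}
\newcommand{\FT}{\mathcal{FT}}
\newcommand{\Pf}{\mathrm{Pf}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[Generalized traces and $SO(2n,\C)$-character rings]{Very few groups have all their $SO(2n,\C)$-character rings generated by generalized traces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the finitely generated groups $\Gamma$ for which generalized trace functions generate the coordinate ring of the $SO(2n,\C)$-character variety for every $n$. One may assume that $\Gamma$ is residually finite, and then it has to be virtually cyclic. The infinite examples form two explicit families, and the finite ones are recognized by a permutation character. For all other groups and all large $n$, generalized traces generate this ring only if ordinary traces already do.

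We also show that generation fails for every $n\geq 2$ once $b_1(\Gamma)\geq 2$, even if one admits all invariants of fewer than $\min(n,b_1(\Gamma))$ group elements.
\end{abstract}

\maketitle

Let $\Gamma$ be a finitely generated group, and let
$$R_n=Hom(\Gamma,SO(2n,\C)),\qquad X_n=R_n/\!/SO(2n,\C)$$
be its representation variety and its character variety, both taken as reduced algebraic sets. An element $\gamma\in\Gamma$ and a representation $\phi$ of $SO(2n,\C)$ give the generalized trace function $\tau_{\phi,\gamma}([\rho])=tr\,\phi\rho(\gamma)$. These functions generate the full trace algebra $\FT_n\subset \C[X_n]$. The ordinary trace functions $\tau_\gamma$, for which $\phi$ is the defining representation, generate the trace algebra $\T_n\subset\FT_n$.

Sikora \cite[Thm.~1]{S} proved that
\begin{equation}\label{proper}
\FT_n\subsetneq \C[X_n]
\end{equation}
for all $n\geq 2$ if $\Gamma$ maps onto the free group $F_2$. He asked what happens for quotients of $F_2$ such as $\Z^2$.

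Further cases of (\ref{proper}) come from pairs of representations which are conjugate element by element, but not globally. Such pairs were constructed by Larsen \cite{La}, Wang \cite{Wa} and Sikora \cite[Thm.~2]{S}. Weidner \cite{Wei} found one for $\Z_4^2\to SO(6,\C)$, which yields (\ref{proper}) for $n\geq 3$ and all groups mapping onto $\Z_4^2$. (Here $\Z_m=\Z/m\Z$.) Yu \cite{Yu} classified the connected compact target groups admitting such pairs. In this paper the targets are fixed and the groups $\Gamma$ are classified.

Our first result weakens the hypothesis of Sikora's theorem and strengthens its conclusion. Let $\FT^k_n\subset\C[X_n]$ be generated by the functions
$$[\rho]\mapsto f(\rho(g_1),\dots,\rho(g_k)),$$
where $g_1,\dots,g_k\in\Gamma$ and $f$ is any conjugation invariant regular function on $SO(2n,\C)^k$. Since characters span the class functions, $\FT^1_n=\FT_n$. Let $b_1(\Gamma)$ be the rank of the abelianization $H_1(\Gamma)$.

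\begin{theorem}\label{betti}
If $1\leq k<\min(n,b_1(\Gamma))$, then $\FT^k_n\subsetneq\C[X_n]$. In particular, (\ref{proper}) holds for all $n\geq 2$ whenever $b_1(\Gamma)\geq 2$.
\end{theorem}

This settles the case of $\Z^2$. The bound on $k$ is sharp for free groups, free abelian groups and orientable surface groups, because $\FT_n^k=\C[X_n]$ if $k\geq n$ or if $\Gamma$ has $k$ generators.

We turn to the classification. By Malcev's theorem, every matrix representation of $\Gamma$ factors through its largest residually finite quotient. Hence nothing is lost by assuming $\Gamma$ residually finite. Call an irreducible complex representation \emph{odd} if it is self-dual and of odd dimension. Let $D_n^\pm$ be the two irreducible summands of the $SO(2n,\C)$-module $\Lambda^n\C^{2n}$.

\begin{theorem}\label{class}
For a finitely generated, residually finite group $\Gamma$ the following are equivalent.
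\begin{enumerate}
\item[(a)] $\FT_n=\C[X_n]$ for all $n$.
\item[(b)] For all $n$, generalized trace functions distinguish non-conjugate representations $\Gamma\to SO(2n,\C)$ with finite image.
\item[(c)] For some $\gamma\in\Gamma$, the subgroup $\la\gamma\ra$ has finite index and all irreducible summands of the permutation representation $\C[\Gamma/\la\gamma^2\ra]$ are odd.
\item[(d)] For some $\gamma\in\Gamma$ and all $n$, the algebra $\C[X_n]$ is generated by $\T_n$ and the single function $\tau_{D_n^+,\gamma}$.
\end{enumerate}
If $\Gamma$ is infinite, they are also equivalent to each of the following.
\begin{enumerate}
\item[(e)] For some $\gamma\in\Gamma$, every $g\in \Gamma$ satisfies $g^{-1}\in\la\gamma^2\ra g\la\gamma^2\ra$.
\item[(f)] Either $\Gamma\cong\Z_2^a\rtimes\Z$, where $\Z$ acts by an automorphism of odd order, or
$$\Gamma\cong\Z_2^a\times\big((\F_{q_1^2}\oplus\dots\oplus\F_{q_l^2})\rtimes D_\infty\big).$$
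Here $a,l\geq 0$, the $q_i\geq 2$ are powers of $2$, and the numbers $q_i+1$ are pairwise coprime. A generating translation of the infinite dihedral group $D_\infty$ multiplies each $\F_{q_i^2}$ by an element of order $q_i+1$, and a fixed reflection acts on it by $y\mapsto y^{q_i}$.
\end{enumerate}
If these conditions fail, there is $d\geq 1$ such that (\ref{proper}) holds for all large multiples $n$ of $d$, while $\T_n=\C[X_n]$ for all $n$ not divisible by $d$. If moreover $2H_1(\Gamma)\neq 0$, there is $n_0$ such that (\ref{proper}) holds exactly for $n\geq n_0$.
\end{theorem}

Thus every residually finite $\Gamma$ which is not virtually cyclic satisfies (\ref{proper}) for infinitely many $n$. The only torsion-free residually finite groups satisfying (a) are $1$ and $\Z$. Finite examples include the cyclic groups, the dihedral groups, and $SL(2,q)$ for even $q$, with $\gamma$ of order $q+1$. The proof of Theorem \ref{class} uses the classification of finite simple groups.

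Theorem \ref{class} leaves finitely many $n$ undecided for each $\Gamma$, and we do not determine them in general. No bound independent of $\Gamma$ exists: for large $m$, the free product $A_m*A_m$ of alternating groups has only trivial representations in dimensions below $m-1$. The next statement gives exact answers for abelian groups and for $n=2$.

A class $w\in H^2(\Gamma;\Z_2)$ defines a central extension of $\Gamma$ by $\Z_2$. Let $Y_w$ be the set of its $SL(2,\C)$-representations sending the generator of $\Z_2$ to $-I$, and let $A_w=\C[Y_w]^{SL(2,\C)}$. Multiplication by $Hom(\Gamma,\{\pm1\})$ splits $A_w$ into eigenspaces $A_{w,a}$, indexed by $a\in H_1(\Gamma;\Z_2)$.

\begin{proposition}\label{exact}
(1) Let $\Gamma$ be abelian. If $b_1(\Gamma)\geq2$, then (\ref{proper}) holds exactly for $n\geq 2$. Otherwise it holds exactly for $n>p$, where $p$ is the least prime such that $\{g^2:g\in\Gamma\}$ maps onto $\Z_p^2$, and $p=\infty$ if there is no such prime.

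(2) For every $\Gamma$,
$$\C[X_2]/\FT_2\cong\bigoplus_{w,a}\Lambda^2_{A_{w,0}}(A_{w,a}).$$
If $2H_1(\Gamma)\neq0$, then (\ref{proper}) holds for all $n\geq 2$ if and only if one of these exterior squares is non-zero.
\end{proposition}

Part (1) includes the equalities for $n=2$ and $\Gamma=\Z_m^2$, $2\leq m\leq 5$, which are reported in \cite{S}.

\section{Proof of Theorem \ref{betti}}

Call $x=\sum x_gg\in\C\Gamma$ \emph{skew} if $x_{g^{-1}}=-x_g$ for all $g$. Then $\rho(x)$ is skew-symmetric for $\rho\in R_n$, and its Pfaffian defines $\Pf_x\in\C[X_n]$. We abbreviate $\Pf_{\gamma-\gamma^{-1}}$ to $\Pf_\gamma$. Conjugation by an orthogonal matrix of determinant $-1$ gives an involution $\sigma$ of $X_n$, which negates every $\Pf_x$.

We use three known facts.
\begin{itemize}
\item $\C[X_n]$ is generated by $\T_n$ and by the values of the full polarization of $x\mapsto\Pf_x$ at the tuples $(g_1-g_1^{-1},\dots,g_n-g_n^{-1})$; see \cite{ATZ} and \cite[Thm.~8]{S-gen}. In particular, $\FT_n^n=\C[X_n]$.
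\item $\C[X_n]^\sigma=\C[R_n]^{O(2n,\C)}=\T_n$. Indeed, orthogonal invariants of matrices are generated by traces of words in the matrices and their transposes \cite[Thm.~7.1]{Pr}.
\item $\FT_n$ is generated over $\T_n$ by the functions $\Pf_\gamma$. Moreover, $\Pf_\gamma$ is a non-zero multiple of $\tau_{D_n^+,\gamma}-\tau_{D_n^-,\gamma}$, and $\tau_{D_n^+,\gamma}+\tau_{D_n^-,\gamma}\in\T_n$; see \cite[Prop.~18]{S-quo} and \cite[Prop.~10]{S-gen}.
\end{itemize}
They give
\begin{equation}\label{dec}
\C[X_n]=\T_n\oplus\sum_{x}\T_n\Pf_x,\qquad \FT_n=\T_n\oplus\sum_{\gamma}\T_n\Pf_\gamma .
\end{equation}
The first formula, applied to $F_k$, shows that $\FT_n^k=\T_n\oplus\sum\T_n\Pf_x$, where now $x$ runs over the skew elements supported on subgroups with $k$ generators.

Let $\mathcal S$ be the set of $n\geq1$ with $\T_n\neq\C[X_n]$. Since $SO(2,\C)\cong\C^*$ and $\sigma$ acts on it by inversion, $1\in\mathcal S$ if $2H_1(\Gamma)\neq0$. The next lemma extends the block construction of \cite[\S1]{S}.

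\begin{lemma}\label{stab}
Let $m\in\mathcal S$. If $\FT_n^k\neq\C[X_n]$, then $\FT^k_{n+m}\neq\C[X_{n+m}]$. Also, $\mathcal S$ is closed under addition.
\end{lemma}

\begin{proof}
Choose $\rho'\in R_m$ and a skew $y$ with $\Pf_y(\rho')\neq0$. The map $\rho\mapsto\rho\oplus\rho'$ induces $\alpha:\C[X_{n+m}]\to\C[X_n]$, with
$$\alpha(\tau_g)=\tau_g+\tau_g(\rho'),\qquad\alpha(\Pf_x)=\Pf_x(\rho')\cdot\Pf_x.$$
So $\alpha$ maps $\T_{n+m}$ onto $\T_n$ and $\FT_{n+m}^k$ into $\FT_n^k$. Both claims follow if $\alpha$ is onto. For any skew $x$, the polynomial $t\mapsto\Pf_{x+ty}(\rho')$ is non-zero. Hence $\Pf_{x+ty}$ is in the image of $\alpha$ for all but finitely many $t\in\C$. It depends polynomially on $t$, so by interpolation $\Pf_x$ is in the image too.
\end{proof}

\begin{proof}[Proof of Theorem \ref{betti}]
Put $m=k+1$. An epimorphism $\Gamma\to\Z^m$ induces a surjection of coordinate rings respecting the subalgebras $\FT_n^k$. By Lemma \ref{stab} we may therefore assume that $\Gamma=\Z^m$ and $n=m$. Write elements of $\Gamma$ as $g=\gamma_1^{w_1(g)}\cdots\gamma_m^{w_m(g)}$.

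Identify $\C^*$ with $SO(2,\C)$ by
$$c\mapsto\frac12\begin{pmatrix}c+c^{-1}&i(c-c^{-1})\\-i(c-c^{-1})&c+c^{-1}\end{pmatrix}.$$
Characters $\lambda_1,\dots,\lambda_m$ of $\Gamma$ then define a block diagonal $\rho\in R_m$, and $\Pf_x(\rho)=i^m\prod_j\lambda_j(x)$. For $\pi\in S_m$ and $t\in\C$, let $\rho_{\pi,t}$ be given by
$$\lambda_j(g)=(-1)^{w_j(g)}e^{t\,w_{\pi(j)}(g)}.$$
The representation $\rho_0=\rho_{\pi,0}$ does not depend on $\pi$. A character with values $\pm1$ annihilates every skew $x$, so
$$\lambda_j(x)=t\,\ell_{j,\pi(j)}(x)+O(t^2),\quad\text{where}\quad \ell_{j,l}(x)=\sum_gx_g(-1)^{w_j(g)}w_l(g).$$
For $f\in\C[X_m]$, let $L(f)$ be the coefficient of $t^m$ in $\sum_\pi \mathrm{sgn}(\pi)f(\rho_{\pi,t})$. Then
$$L(h\Pf_x)=i^m\,h(\rho_0)\det(\ell_{j,l}(x))\quad\text{for } h\in\T_m.$$

The rows of this matrix lie in the span of the vectors $(w_1(g),\dots,w_m(g))$ with $x_g\neq0$. If $x$ is supported on a subgroup with $m-1$ generators, the determinant is therefore zero. So $L$ vanishes on the $(-1)$-eigenspace of $\sigma$ in $\FT_m^{m-1}$. On the other hand,
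$$x=\sum_{l=1}^m\big(2(\gamma_l-\gamma_l^{-1})-(\gamma_l^2-\gamma_l^{-2})\big)$$
has $\ell_{j,l}(x)=-8\delta_{jl}$. Hence $L(\Pf_x)\neq0$ and $\Pf_x\notin\FT_m^{m-1}$.
\end{proof}

\section{Proof of Theorem \ref{class}}

Odd representations enter through the following standard observation, which also underlies the examples of \cite{La,Wa,S,Wei}.

\begin{lemma}\label{chiral}
Every skew $x$ is singular on every odd representation. If $\rho\in R_n$ is completely reducible and has no odd summand, then $\sigma[\rho]\neq[\rho]$.
\end{lemma}

\begin{proof}
An odd representation is orthogonal, and $x$ acts on it by a skew-symmetric matrix of odd size.

The centralizer of $\rho$ in $O(2n,\C)$ is a product of connected groups and of groups $O(m,\C)$ acting on summands $W\otimes\C^m$, with $W$ irreducible and orthogonal. If every such $W$ has even dimension, the centralizer lies in $SO(2n,\C)$. Then $\rho$ and $\sigma\rho$ are not $SO(2n,\C)$-conjugate. Their orbits are closed by \cite[Thm.~30]{S-char}, so they give different points of $X_n$.
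\end{proof}

An \emph{odd pair} $(G,C)$ is a finite group $G$ with a cyclic subgroup $C$ such that all irreducible summands of $\C[G/C]$ are odd. Equivalently, every irreducible $W$ with $W^C\neq0$ is odd. Call a finitely generated group \emph{thin} if each of its finite quotients belongs to an odd pair. The theorem rests on three propositions, whose proofs come afterwards.

\begin{proposition}\label{thin}
Every residually finite thin group is virtually cyclic.
\end{proposition}

\begin{proposition}\label{list}
Let $\Gamma$ be infinite and virtually cyclic. If all finite quotients of $\Gamma$ satisfy (c), then so does $\Gamma$. If $\Gamma$ satisfies (c), then it satisfies (f).
\end{proposition}

\begin{proposition}\label{div}
Let $\la\gamma\ra$ have finite index in $\Gamma$, and let $\rho_0\in R_n$ be completely reducible. Assume that each irreducible summand $W$ of $\rho_0$ either has $W^{\gamma^2}=0$, or is odd with $\dim W^{\gamma^2}=1$. Then for every skew $x$ there is $h\in\T_n$ with $h(\rho_0)\neq0$ and $h\Pf_x\in\T_n\Pf_\gamma$.
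\end{proposition}

\begin{proof}[Proof of Theorem \ref{class}]
Clearly (d) implies (a). Representations with finite image have closed orbits, so (a) implies (b).

Assume (b), and let $G$ be a finite quotient of $\Gamma$. We claim that $G$ satisfies (c). Let $W$ be the sum of all irreducible representations of $G$ which are not odd. We may assume $W\neq0$. Then $\rho=W\oplus W^*$ is special orthogonal, and $\sigma[\rho]\neq[\rho]$ by Lemma \ref{chiral}. By (b) and (\ref{dec}), $\Pf_\gamma(\rho)\neq0$ for some $\gamma$. This means $W^{\gamma^2}=0$, proving the claim. Propositions \ref{thin} and \ref{list} now show that (b) implies (c), and that (c) implies (f) for infinite $\Gamma$.

Let $\Gamma$ be finite and satisfy (c). If $\Pf_\gamma(\rho)=0$, then $\rho$ has an odd summand, so every $\Pf_x$ vanishes at $\rho$. Extend $\Pf_x/\Pf_\gamma$ by zero at such points. The result is a $\sigma$-invariant function on the finite set $X_n$, so it lies in $\T_n$. This gives (d).

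Assume (f). Then $\Gamma=K\rtimes D$, where $K$ is an elementary abelian $2$-group and $D$ is $\Z$ or $D_\infty$. Let $\gamma$ generate the translations in $D$, and put $C=\la\gamma^2\ra$. The group $D/C$ has exponent $2$. Moreover, $C$ and $D$ have the same orbits on $K$. In the first family this holds because $\gamma$ acts with odd order. In the second, $C$ acts as the full product of the groups of $(q_i+1)$-th roots of unity, and $y^{q_i}/y$ is such a root for $y\neq0$. Given $g=k\delta$ with $k\in K$ and $\delta\in D$, choose $c\in C$ with $\delta^{-1}k\delta=ckc^{-1}$. Then
$$g^{-1}=\delta^{-1}k=ckc^{-1}\delta^{-1}\in cgC.$$
So (e) holds, with $C$ of finite index.

Next suppose that a group satisfies (e) with $C=\la\gamma^2\ra$ of finite index. We apply Gelfand's trick. The commutant of the permutation representation on the cosets of $C$ is spanned by the matrices of the double cosets, and these are symmetric. Hence it is commutative and its projections are symmetric. So each irreducible $W$ with $W^C\neq0$ is self-dual and has $\dim W^C=1$. The eigenvalues of $\gamma$ on $W$ other than $\pm1$ come in inverse pairs, and therefore $W$ is odd.

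Consequently, for the groups in (f), Proposition \ref{div} applies at every point of $X_n$. The ideal of all $h\in\T_n$ with $h\Pf_x\in\T_n\Pf_\gamma$ then has no zeros, so it contains $1$. Thus (f) implies (d). The previous paragraph also shows that if $\Gamma$ satisfies (e), then all its finite quotients satisfy (c). Hence (e) implies (c), by Propositions \ref{thin} and \ref{list}. This proves all the equivalences.

Finally, suppose that the set $\mathcal B$ of all $n$ satisfying (\ref{proper}) is non-empty. We have $\mathcal B\subset\mathcal S$, and $\mathcal B+\mathcal S\subset\mathcal B$ by Lemma \ref{stab}. The semigroup $\mathcal S$ contains all large multiples of its greatest common divisor $d$, and hence so does $\mathcal B$. If $2H_1(\Gamma)\neq0$, then $1\in\mathcal S$ and $\mathcal B=\{n:n\geq\min\mathcal B\}$.
\end{proof}

The proof of Proposition \ref{thin} needs two lemmas on odd pairs.

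\begin{lemma}\label{pairs}
Let $(G,C)$ be an odd pair.
\begin{enumerate}
\item If $N$ is normal in $G$, then $(G/N,CN/N)$ and $(N,C\cap N)$ are odd pairs.
\item If $|G|$ is odd, then $G=C$. If $G$ is a $2$-group, its Frattini subgroup lies in $C$.
\item If $C=1$, then $G$ is an elementary abelian $2$-group.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The first claim is clear. An irreducible summand $\theta$ of $\C[N/(C\cap N)]\subset\C[G/C]$ occurs in the restriction of an odd representation of $G$. By Clifford's theorem, $\theta$ has odd dimension and an odd number of $G$-conjugates. Duality permutes these conjugates, so it fixes one of them, and hence all.

(2) A group of odd order has no non-trivial self-dual irreducible representation. The odd representations of a $2$-group are its characters of order at most $2$, and these are trivial on the Frattini subgroup.

(3) By the It\^o--Michler theorem \cite{Mi}, a group whose irreducible representations all have odd dimension has a normal Sylow $2$-subgroup. Now apply (1) and (2).
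\end{proof}

\begin{lemma}\label{simple}
Let $(S,C)$ be an odd pair, where $S$ is a non-abelian simple group other than a sporadic group or the Tits group. Then $S\cong SL(2,q)$ with $q$ even, and $|C|=q+1$.
\end{lemma}

\begin{proof}
Let $C=\la c\ra$. We treat $A_5\cong PSL(2,5)$ as $SL(2,4)$, $PSL(2,9)$ as $A_6$, and $PSU(4,2)$ as $PSp(4,3)$.

\emph{Alternating groups $A_m$, $m\geq6$.} The partitions $(m-2,1,1)$ and $(m-2,2)$ give irreducible representations whose dimensions differ by $1$. It suffices to find vectors fixed by $c$ in both. The first is $\mathfrak{so}(m-1)$, in which $c$ fixes a Cartan subalgebra pointwise. In the second, the dimension of the fixed space is the number of $C$-orbits on $2$-subsets minus the number $b$ of cycles of $c$. This is at least
$$\binom b2+\frac{m-b}2-b=\frac{(b-2)^2+m-4}{2}>0.$$

\emph{Lie type in odd characteristic.} Let $B=HU$ be a Borel subgroup, with $U$ unipotent and $H$ a torus. Since $|U|$ is odd, the non-trivial $U$-constituents of an odd representation $W$ come in dual pairs. So $W^U$ is a self-dual $H$-module of odd dimension. We find a proper parabolic subgroup $P$ and a representation $\psi$ of $P$ such that $\mathrm{Ind}_P^S\psi$ has no odd summand. For the Harish-Chandra theory used here, see \cite[Ch.~9--10]{Ca}.

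If $S$ has rank one, then $H$ is cyclic of order greater than $2$. Take $P=B$, and let $\psi$ be a faithful character of $H$. Then $(\mathrm{Ind}_B^S\psi)^U$ is a sum of two faithful characters of $H$, so it has no self-dual submodule of odd dimension.

If $S$ has higher rank, take $P$ with Levi factor $L$ of semisimple rank one. Then $|L|=|H|u(u+1)$, where $u=|U\cap L|>1$. A character of $H$ induces a representation of $L$ of dimension $u+1$. Either it has two irreducible summands, or it is irreducible and is also induced by a second character. So the squared dimensions of the irreducible principal series representations add up to at most $|H|(u^2+1)<|L|$. Hence $L$ has a cuspidal representation $\psi$, and $(\mathrm{Ind}_P^S\psi)^U=0$.

By Guest and Spiga \cite[Thm.~1.1]{GS}, every element of a non-alternating finite simple group has a cycle of length equal to its order in every primitive action. Applying this to a maximal subgroup containing $P$, we get a free $C$-orbit in $S/P$. So $C$ fixes a non-zero vector of $\mathrm{Ind}_P^S\psi$, a contradiction.

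\emph{Lie type in characteristic $2$.} The Steinberg representation $St$ has even dimension, so $St^C=0$. For $S=SL(2,q)$ this says that $C$ is transitive on the projective line, and hence $|C|=q+1$.

Let $S$ be of any other type. The character of $St$ vanishes on elements of even order. So we obtain a contradiction once we know that every element of odd order has eigenvalue $1$ on $St$. This is \cite[Thm.~1.8]{CZ}, stated there in the equivalent modular form, except for the types ${}^2A_{2m-1}(q)$ and $E_7(q)$. For these two types we supply an argument with weights in the manner of \cite{CZ}; compare \cite[Thm.~5.13]{Z}.

Let $\mathbf G$ be the simply connected algebraic group, with Frobenius map $F$, Weyl group $\mathbf W$ and half-sum of positive roots $\varrho$. An element of odd order lifts to $\mathbf T^F$ for some $F$-stable maximal torus $\mathbf T$. On $\mathbf T^F$, the character of $St$ is the Brauer character of the module of highest weight $(q-1)\varrho$. The weights of that module are the weights which are congruent to $(q-1)\varrho$ modulo the root lattice and lie in the convex hull of $\mathbf W(q-1)\varrho$.

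Let $\omega$ be the middle fundamental weight of $A_{2m-1}$, or the minuscule weight of $E_7$. In the latter case put $m=3$. Then $-\omega\in\mathbf W\omega$, the weights $\omega$ and $\varrho$ are congruent, and $\varrho-m\omega$ is a non-negative combination of simple roots. The map $F$ acts on the weights of $\mathbf T$ as $qw$, with $w\in\pm\mathbf W$. So the weight $qw\omega-\omega$ is trivial on $\mathbf T^F$. It is congruent to $(q-1)\varrho$ and lies in the convex hull of $\mathbf W(q+1)\omega$. As $(m,q)\neq(2,2)$, we have $q+1\leq m(q-1)$. Hence it is a weight of the module, as required.
\end{proof}

\begin{proof}[Proof of Proposition \ref{thin}]
By Lemma \ref{pairs}(1), thinness passes to quotients and to normal subgroups of finite index. Let $\Gamma$ be thin.

\emph{Step 1. If $\Gamma$ is linear over a field, it is virtually cyclic.} For some prime $p$, it has a normal subgroup $\Lambda$ of finite index which is residually a finite $p$-group \cite[Thm.~4.7]{Weh}. By Lemma \ref{pairs}(2), the subgroup $\Lambda^p[\Lambda,\Lambda]$ has cyclic image in every finite $p$-quotient of $\Lambda$. So it is abelian. It has finite index and is thin, so it does not map onto $\Z_3^2$. Hence its rank is at most one.

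\emph{Step 2. If $\Gamma$ is solvable, it is virtually cyclic.} Let $A$ be the last non-trivial term of the derived series. By induction, $\Gamma/A$ is virtually cyclic. If $A$ is finite we are done, and if $\Gamma/A$ is finite Step 1 applies. Otherwise we may assume $\Gamma=A\rtimes\Z$, where $A$ is an infinite, finitely generated $\Z[t^{\pm1}]$-module.

A prime filtration of $A$ has an infinite factor $\Z[t^{\pm1}]/\mathfrak p$. Let $E$ be its field of fractions. By Nakayama's lemma there is a non-zero module homomorphism $A\to E$, and its image $A'$ is infinite. The quotient $A'\rtimes\Z$ of $\Gamma$ is not virtually cyclic. However, it embeds in $GL(3,E(y))$, with $A'$ acting by elementary matrices in position $(1,2)$ and $\Z$ by the powers of $diag(t,1,y)$. This contradicts Step 1.

\emph{Step 3. The non-abelian chief factors of the finite quotients of $\Gamma$ have bounded order.} Such a factor is a normal subgroup $S^j$ of a finite quotient $G$, with $S$ simple. Let $(G,C)$ be an odd pair. By Lemma \ref{pairs}(1) and (3), $C$ meets each of the $j$ copies of $S$ non-trivially. Since $C$ is cyclic, these intersections have pairwise coprime orders. Thus $j$ is at most the number of primes dividing $|S|$. By Lemma \ref{simple}, apart from finitely many $S$, we have $S=SL(2,q)$ with $q$ even and $j=1$. It remains to bound $q$.

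Replace $G$ by its image in $Aut(S)=S\rtimes Gal(\F_q/\F_2)$. The group $C$ centralizes an element of $S$ of order $q+1$. The trace of that element generates $\F_q$, since otherwise its eigenvalues would lie in a field with at most $q$ elements. Hence $C\subset S$. By Lemma \ref{pairs}, the cyclic group $G/S$ has order at most $2$. So the subgroup $\Delta$ generated by the squares in $\Gamma$ maps onto $S$. It is normal and of finite index, and hence thin.

Choose one epimorphism $\Delta\to SL(2,q)$ for each $q$ that occurs. Their product takes values in $SL(2,R)$ for a finitely generated subring $R\subset\prod_q\F_q$. Being reduced and Noetherian, $R$ embeds in a finite product of fields of characteristic $2$. So the image of $\Delta$ is linear over a field, and by Step 1 it has a normal cyclic subgroup of finite index. That index bounds the orders of the simple groups $SL(2,q)$.

\emph{Step 4.} Let $b$ be the bound from Step 3, and let $\Gamma_1$ be the intersection of the kernels of all homomorphisms from $\Gamma$ to the symmetric group $S_b$. It is normal and of finite index. Its image $G_1$ in any finite quotient of $\Gamma$ centralizes all non-abelian chief factors of that quotient, so $G_1$ is solvable.

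By Lemma \ref{pairs}, the largest normal $2$-subgroup $O_2(G_1)$ has cyclic Frattini subgroup, so it is metabelian. The Fitting subgroup of $G_1/O_2(G_1)$ has odd order, so it is cyclic. It contains its own centralizer, and therefore $G_1/O_2(G_1)$ is metabelian too. Thus $G_1$ has derived length at most $4$. If $\Gamma$ is residually finite, it follows that $\Gamma_1$ is solvable, and Step 2 applies.
\end{proof}

\begin{proof}[Proof of Proposition \ref{list}]
There is a finite normal subgroup $K$ such that $\Gamma/K$ is $\Z$ or $D_\infty$. Let $\Gamma_0=K\rtimes\la t\ra$ be the preimage of the group of translations.

Suppose that all finite quotients satisfy (c). Choose a normal subgroup $N$ of finite index lying in $\la g^4\ra$ for each of the finitely many $g\in Kt$. Then $\Gamma_0/KN=\Z_m$ with $4\mid m$. Let $\delta\in\Gamma/N$ be as in (c). By Lemma \ref{pairs}, the image of $\la\delta^2\ra$ has index at most $2$ in $\Z_m$. Since $4\mid m$, the image of $\delta$ in $\Gamma/KN$ is a generator of $\Z_m$. Hence some generator of $\la\delta\ra$ lifts to an element $\gamma\in Kt$. As $N\subset\la\gamma^2\ra$, condition (c) holds for $\Gamma$ and $\gamma$.

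Now let $\gamma$ be any element as in (c), and put $C=\la\gamma^2\ra$. We apply Lemma \ref{pairs} modulo a normal subgroup of finite index contained in $C$. As $K\cap C=1$, the group $K$ is an elementary abelian $2$-group. The same holds for every quotient of $\Gamma$ in which $C$ has trivial image. Taking the quotient by $KC$, we see that $\Gamma_0=K\rtimes\la\gamma\ra$.

The group $K$ acts freely on $\Gamma/C$. So each character $\lambda$ in the dual group $K^*$ occurs in an odd representation of $\Gamma$, and its $\Gamma$-orbit has odd size. Since $[\Gamma:\Gamma_0]\leq2$,
\begin{equation}\label{orbits}
\Gamma\lambda=\la\gamma\ra\lambda\quad\text{for all }\lambda\in K^*.
\end{equation}
In particular, $\gamma$ acts on $K$ with odd order. If $\Gamma=\Gamma_0$, we obtain the first family in (f).

Otherwise, take $r\notin\Gamma_0$. Write $K=K_0\times K_1$, where $K_0$ is the centralizer of $\gamma$ in $K$ and $K_1=[\Gamma_0,\Gamma_0]$. Both factors are normal in $\Gamma$. The subgroup $K_1C$ is generated by the squares in $\Gamma_0$. So it is normal, and $\Gamma/K_1C$ is an elementary abelian $2$-group. Since $K\cap K_1C=K_1$, it follows that $K_0$ is central and that $r^2,(r\gamma)^2\in K_1$.

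Thus $r\gamma r^{-1}\in K_1\gamma^{-1}$. As $\gamma$ centralizes no non-trivial element of $K_1$, all elements of this coset are $K_1$-conjugate. Modifying $r$ by an element of $K_1$, we get $r\gamma r^{-1}=\gamma^{-1}$. Then $r^2\in K_1$ commutes with $\gamma$, so $r^2=1$. Therefore
$$\Gamma=K_0\times(K_1\rtimes D_\infty).$$

Decompose $K_1^*$ into simple $\la\gamma\ra$-modules $E_i$. By (\ref{orbits}) each $E_i$ is $r$-stable, so it contains a non-zero vector fixed by $r$. Identify $E_i$ with a field $\F_2[\zeta_i]$, so that this vector is $1$ and $\gamma$ is multiplication by $\zeta_i\neq1$. Then $r$ is the field automorphism inverting $\zeta_i$. Hence $E_i=\F_{q_i^2}$, $r(y)=y^{q_i}$ and $\zeta_i^{q_i+1}=1$.

By (\ref{orbits}), every tuple $(y_i^{q_i-1})_i$ with all $y_i\neq0$ is a power of $(\zeta_i)_i$. These tuples fill the product of the groups of $(q_i+1)$-th roots of unity. So $\zeta_i$ has order $q_i+1$, and these orders are pairwise coprime. Finally, the invariant forms $Tr_{E_i/\F_2}(y\cdot r(y'))$ identify $K_1^*$ with $K_1$. This gives the second family.
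\end{proof}

\begin{proof}[Proof of Proposition \ref{div}]
Since $\Gamma$ is virtually cyclic, $H^2(\Gamma,\mathfrak{so}(2n,\C))=0$, and $R_n$ is smooth at $\rho_0$. We first show that $\Pf_\gamma$ divides $\Pf_x$ in the local ring of $R_n$ at $\rho_0$.

Principal ideals of a regular local ring are integrally closed, and integral dependence can be tested on arcs \cite[Thm.~2.1]{LT}. Let $\mathcal O=\C[[t]]$, with valuation $v$. Since the determinant is the square of the Pfaffian, it suffices to prove
\begin{equation}\label{val}
v(\det\rho(x))\geq v(\det(\rho(\gamma)^2-1))
\end{equation}
for every $\rho:\Gamma\to SO(2n,\mathcal O)$ which reduces to $\rho_0$.

Replace $t$ by a root, so that the eigenvalues of $\rho(\gamma)$ lie in $\mathcal O$ and the composition factors of $\rho$ over $\C((t))$ are absolutely irreducible. It is enough to prove (\ref{val}) on each such factor $V$. It has $\Gamma$-stable lattices, and the composition factors of their reductions are summands of $\rho_0$.

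Choose $j\geq1$ such that $z=\gamma^{2j}$ generates a normal subgroup, with $z=1$ if $\Gamma$ is finite. Let $G=\Gamma/\la z\ra$. Every conjugate of $z$ is $z^{\pm1}$, so $V$ is the sum of the eigenspaces of $z$ for some eigenvalues $\lambda^{\pm1}$. Put $e=v(\lambda-1)$.

If $e=0$, the right side of (\ref{val}) is zero. If $e=\infty$, then $V$ is a representation of the finite group $G$, so it is obtained from a summand $W$ of $\rho_0$ by extension of scalars. Either $W^{\gamma^2}=0$ and the right side is zero, or $W$ is odd and the left side is infinite.

Let $0<e<\infty$. Take a stable lattice, and let $M$ be the sum of its intersections with the two eigenspaces. Then $M$ is a stable lattice, and $z$ acts trivially on $M/t^eM$. Put $\bar M=M/tM$. By Maschke's theorem the projection $M/t^eM\to\bar M$ has a $G$-equivariant $\C$-linear section. It gives an isomorphism of representations
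$$M/t^eM\cong\bar M\otimes\mathcal O/t^e.$$
Let $a=\dim\bar M^{\gamma^2}$. By hypothesis $\bar M$ has at least $a$ odd summands, so the kernel of $x$ on $\bar M$ has dimension at least $a$. In a suitable basis of $M$, the matrix of $x$ therefore has $a$ columns divisible by $t^e$. So the left side of (\ref{val}) is at least $ae$.

Since $\gamma^2$ has finite order on $\bar M$, exactly $a$ of its eigenvalues $\mu$ on $V$ are congruent to $1$ modulo $t$. For each of them, $\mu^j=\lambda^{\pm1}$ gives $v(\mu-1)=v(\mu^j-1)=e$. So the right side equals $ae$, and (\ref{val}) is proved.

The ideal of all $h\in\C[R_n]$ with $h\Pf_x\in\C[R_n]\Pf_\gamma$ is $O(2n,\C)$-stable. We have shown that its zero set misses $\rho_0$, and hence the closed orbit of $\rho_0$. So it contains an invariant $h\in\T_n$ with $h(\rho_0)\neq0$. In the equation $h\Pf_x=f\Pf_\gamma$, we may replace $f$ by any of its $O(2n,\C)$-translates. Hence we may replace it by its average, which lies in $\T_n$.
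\end{proof}

\section{Proof of Proposition \ref{exact}}

\begin{proof}
(1) The case $b_1(\Gamma)\geq2$ follows from Theorem \ref{betti} and the equality $\FT_1=\C[X_1]$. Let $b_1(\Gamma)\leq1$, and let $\Delta$ be the subgroup of squares.

If $p<\infty$, there are $p+1$ non-trivial characters of $\Delta$ whose kernels cover $\Delta$. Extend them to characters $\lambda_j$ of $\Gamma$, and let $\rho=\bigoplus_j(\lambda_j\oplus\lambda_j^{-1})\in R_{p+1}$. Every $\Pf_\gamma$ vanishes at $\rho$, while $\sigma[\rho]\neq[\rho]$ by Lemma \ref{chiral}. So (\ref{proper}) holds for $n=p+1$, and for all larger $n$ by Lemma \ref{stab}. For $\Gamma=\Z_4^2$ this recovers Weidner's result.

Now let $n\leq p$, and let $\rho_0\in R_n$ be completely reducible. Its summands $\lambda$ with $\lambda^2\neq1$ form at most $n$ inverse pairs. For each pair, choose a subgroup of prime index in $\Delta$ containing $\Delta\cap\ker\lambda$. The chosen subgroups of index $\ell$ give at most $n$ hyperplanes in $\Delta/\Delta^\ell$. They do not cover this space, because either it is a line or $\ell\geq p\geq n$.

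By the Chinese remainder theorem, some coset of a subgroup of finite index in $\Delta$ avoids all the chosen subgroups. Take $\gamma$ with $\gamma^2$ in that coset, and of infinite order if $\Gamma$ is infinite. Then Proposition \ref{div} applies to $\gamma$ and $\rho_0$. As $\rho_0$ was arbitrary, the ideal of all $h\in\T_n$ with $h\Pf_x\in\FT_n$ has no zeros. Hence $\FT_n=\C[X_n]$.

(2) Following \cite{S-quo}, write $SO(4,\C)=SL(2,\C)^2/\pm(I,I)$. Then $\sigma$ exchanges the factors, and $D_2^\pm$ are their adjoint representations. The obstruction $w$ to lifting a representation splits $R_2$ into finitely many open and closed $\sigma$-stable pieces. Their characteristic functions lie in $\T_2$, so we can treat one piece at a time.

The piece for $w$ is the quotient of $Y_w\times Y_w$ by the free diagonal action of $Hom(\Gamma,\{\pm1\})$. Omitting $w$ from the notation, its ring of invariants is $\bigoplus_aA_a\otimes A_a$, and $\T_2$ consists of the symmetric tensors. The algebra $A_0$ is the coordinate ring of a piece of the $SO(3,\C)$-character variety, so it is generated by traces in the adjoint representation \cite{Pr}. Hence $\FT_2=\bigoplus_aN_a$, where $N_a\subset A_a\otimes A_a$ is the $(A_0\otimes A_0)$-submodule generated by the symmetric tensors.

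This submodule lies in the kernel of the surjection $A_a\otimes A_a\to\Lambda^2_{A_0}(A_a)$. Conversely, that kernel is spanned by the symmetric tensors and by the elements
$$fv\otimes u-v\otimes fu=(f\otimes1)(u\otimes v+v\otimes u)-(fu\otimes v+v\otimes fu),$$
with $f\in A_0$ and $u,v\in A_a$. All of these lie in $N_a$, which proves the formula. The last assertion follows from Lemma \ref{stab} with $m=1$.
\end{proof}

\end{document}
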